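\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\begin{center}
{\bf\LARGE Milder Fine Tuning \\ \vskip.5cm in Supersymmetric Higgs Inflation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{1.0cm}

\begin{abstract}
We reconsider the minimal fine tuning for inflation driven by the two Higgs doublets of the minimal supersymmetric standard model with a canonical K\"ahler potential.
When the inflection point is induced by soft terms, the combined tuning of the electroweak scale and the inflaton flatness is known to be $5\times10^{-24}$ at best, whatever the superpartner masses.
We show that three non-renormalizable Higgs operators, and no fewer, produce a stable inflection point without soft terms, and obtain it in closed form in supergravity.
For superpartners at 1~TeV the combined tuning improves by fourteen orders of magnitude to $9\times10^{-10}$, with a spectral index $n_{\rm s}=0.97$.
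We also bound the gain from further operators.
For any finite set of independent Gaussian couplings, the probability of such an inflection point with a red spectrum is at most $0.035/\N^2$ to leading order in $1/\N$, where $\N$ is the number of e-foldings.
\end{abstract}

\newpage

\section{Introduction}

The Planck, ACT and SPT data now determine the spectral index of primordial fluctuations with an error of $0.003$ \cite{Balkenhol}.
This accuracy fixes the parameters of a concrete inflation model well enough to ask how much tuning they represent.
The question is of particular interest when the inflaton is a Higgs field, since the same sector is also responsible for the electroweak tuning.

Imai and Izawa \cite{Imai} studied this question in the model of Chatterjee and Mazumdar \cite{Chatterjee}, where inflation occurs along the D-flat Higgs direction of the minimal supersymmetric standard model (MSSM).
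There an inflection point arises from a balance between the soft supersymmetry (SUSY) breaking mass $m_0$, the $\mu$ term and the lowest non-renormalizable operator.
They found that the observed amplitude of fluctuations bounds the combined tuning of the inflaton flatness and the electroweak scale, and that the least tuned point has $n_{\rm s}=0.950-0.965$.
The bound does not depend on $m_0$, so that light superpartners bring no advantage.
Recent work on other MSSM flat directions also relies on soft terms for the inflection point \cite{Weymann}.
Known alternatives add a sector with extra vacuum energy \cite{Enqvist,Hotchkiss}, or use a non-canonical K\"ahler potential at large field values \cite{Terada,Chakravarty}.

In this paper, we keep the MSSM fields, the canonical K\"ahler potential and the superpotential series of Refs.~\cite{Imai,Chatterjee}, but do not truncate the series at its first term.
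It then contains a second branch of inflection points, whose scale is unrelated to $m_0$.
On this branch the combined tuning is milder than the minimum of Ref.~\cite{Imai} by a factor of about $(10^{10}\,{\rm GeV}/m_0)^2$.
We then derive a limit on what any number of further operators can achieve.

The closest construction known to us is that of Drees and Zhao \cite{Drees}, who obtained an inflection point from $W=B\Phi^2+C\Phi^3+D\Phi^4$ for a gauge singlet in minimal supergravity.
The idea of a saddle point supported by three superpotential terms is theirs.
Their superpotential is not available for the Higgs doublets, because gauge invariance forbids the cubic term and the quadratic term is the $\mu$ term, which has to be small.
We supply the Higgs solution with an analytic proof of its stability, the comparison of combined tunings, and the bound for arbitrary sets of operators.

The plan is as follows.
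Section 2 constructs the inflection point.
Section 3 fits it to observations, with sample parameters in tables 1 and 2.
Section 4 evaluates the tuning for the soft-induced branch, for the new branch, and for a general superpotential.
Section 5 gives our conclusion.
We set the reduced Planck mass $M_{\rm P}\simeq2.4\times10^{18}$~GeV to one.

\section{The inflaton potential}

We work in minimal supergravity with R parity.
The $\mu$ term and SUSY breaking are omitted at first and restored in section 2.3.

\subsection{D-flat direction}

On the direction $H_u=(\Phi/\sqrt2,0)$, $H_d=(0,\Phi/\sqrt2)$ the D terms vanish, and
\begin{equation}
K=|\Phi|^2,\qquad
W=\sum_{k\ge2}\frac{\lambda_k}{k}(H_u\cdot H_d)^k=\sum_{k\ge2}a_k\Phi^{2k},\qquad
a_k=\frac{\lambda_k}{k\,2^k}.
\label{W}
\end{equation}
We take the couplings to be real.
The potential $V=e^{K}(|W'+\bar\Phi W|^2-3|W|^2)$ is then even in $\chi$, where $\Phi=(\phi+i\chi)/\sqrt2$, and the motion can be restricted to real $\Phi$.
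Primes denote derivatives with respect to $\Phi$.

For real $\Phi$, let $t=\Phi^2$ and $G=e^{t/2}W$.
The potential takes a familiar form whose slope factorizes:
\begin{equation}
V=G'^2-3G^2,\qquad V'=2G'E,\qquad E\equiv G''-3G.
\label{factor}
\end{equation}
A positive $V$ requires $G'\ne0$.
Hence a saddle point $V'=V''=0$ with $V>0$ is exactly a double zero of $E$, which is a linear condition on the couplings.
Explicitly,
\begin{equation}
\begin{pmatrix}\Phi G'\\ \Phi^2E\\ \Phi^3E'\end{pmatrix}
=e^{t/2}\sum_k a_k\Phi^{2k}
\begin{pmatrix}z_k\\ Q_k\\ R_k\end{pmatrix},
\label{linear}
\end{equation}
where
\begin{equation}
z_k=2k+t,\qquad Q_k=z_k^2-z_k-t>0,\qquad R_k=(z_k-2)Q_k+4t(z_k-1).
\end{equation}

\subsection{Inflection point}

For two operators $i<j$, a direct computation gives
\begin{equation}
Q_iR_j-Q_jR_i=(z_j-z_i)\,d_{ij},\qquad
d_{ij}=Q_iQ_j-4t\big[(z_i-1)(z_j-1)+t\big].
\label{dij}
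\end{equation}
Both $(z_k-1)/Q_k$ and $1/Q_k$ decrease with $k$, so that $d_{ij}/(Q_iQ_j)$ is smallest for $(i,j)=(2,3)$.
In that case $4d_{23}-3Q_2Q_3=(t^2-21)^2+60t-81$, which is positive for all $t\ge0$.
Therefore
\begin{equation}
d_{ij}\ge\tfrac34\,Q_iQ_j>0 .
\label{dbound}
\end{equation}
It follows that one or two operators never give a saddle point with positive energy.

With the three operators $k=2,3,4$, the equations $E=E'=0$ can be solved at any prescribed point $t_0=\Phi_0^2$.
The solution is unique up to a normalization $c>0$ and an irrelevant overall sign.
It is $a_kt_0^k=c\,b_k$ with
\begin{align}
b_2&=d_{34}=1680+840t_0+174t_0^2+20t_0^3+t_0^4,\nonumber\\
b_3&=-2d_{24}=-2\,(672+420t_0+108t_0^2+16t_0^3+t_0^4),\label{b}\\
b_4&=d_{23}=360+240t_0+66t_0^2+12t_0^3+t_0^4 .\nonumber
\end{align}
Substitution in Eq.~\eqref{linear} yields
\begin{align}
E&=c\,e^{t/2}\,\frac{t}{t_0^2}\Big(1-\frac{t}{t_0}\Big)^2p(t),\qquad
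p(t)=12b_2+p_1t+b_4t^2,\label{E}\\
p_1&=6\,(840+456t_0+94t_0^2+14t_0^3+t_0^4).\nonumber
\end{align}
Thus $E\ge0$.
Since $G$ and $G'$ vanish at the origin, the definition of $E$ integrates to
\begin{equation}
G(\Phi)=\int_0^\Phi\frac{\sinh\sqrt3s}{\sqrt3}\,E(\Phi-s)\,ds,\qquad
G'(\Phi)=\int_0^\Phi\cosh(\sqrt3s)\,E(\Phi-s)\,ds .
\label{green}
\end{equation}
Both are positive for $\Phi>0$.
By Eq.~\eqref{factor}, the potential rises monotonically from $V(0)=0$, and no other minimum lies between the saddle point and the origin.

At the saddle point we have
\begin{equation}
G=24c\,e^{t_0/2}B,\quad
G'=\frac{8c\,e^{t_0/2}C}{\Phi_0},\quad
E''=\frac{8c\,e^{t_0/2}S}{t_0^2},\quad
V_0=\frac{64c^2e^{t_0}U}{t_0},
\label{values}
\end{equation}
where $V_0=V(\Phi_0)$ and
\begin{align}
B&=29+10t_0+t_0^2,\qquad C=192+117t_0+21t_0^2+t_0^3,\nonumber\\
S&=p(t_0)=20160+15120t_0+5184t_0^2+1044t_0^3+162t_0^4+18t_0^5+t_0^6,\\
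U&=C^2-27t_0B^2\nonumber\\
&=36864+22221t_0+6093t_0^2+1032t_0^3+135t_0^4+15t_0^5+t_0^6 .\nonumber
\end{align}

We now tilt the saddle point by the replacement
\begin{equation}
\lambda_3\to(1-\delta)\lambda_3,\qquad 0<\delta\ll1 .
\end{equation}
The parameter $\delta$ measures the tuning for flatness.
Since $|b_3|Q_3=b_2Q_2+b_4Q_4$ at $t_0$, the coupling $\lambda_3$ is the one that needs the finest adjustment.
To first order in $\delta$, the minimum of $E$ is lifted to $E_0=\delta\,c\,e^{t_0/2}|b_3|Q_3/t_0$.
In terms of the canonical field $\phi$,
\begin{equation}
V\simeq V_0+\beta_1(\phi-\phi_0)+\tfrac16\beta_3(\phi-\phi_0)^3,\qquad
\beta_1=\sqrt2\,G'E_0,\qquad \beta_3=\frac{G'E''}{\sqrt2}.
\label{cubic}
\end{equation}
The slow-roll motion depends on the combination
\begin{equation}
\omega^2\equiv\frac{\beta_1\beta_3}{2V_0^2}=\frac{G'^2E_0E''}{2V_0^2}.
\label{omega}
\end{equation}
Inserting Eq.~\eqref{values}, we obtain
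\begin{equation}
\delta=f(t_0)\,\omega^2,\qquad
f(t_0)=\frac{16\,t_0^2\,U^2}{C^2\,|b_3|\,Q_3\,S}.
\label{delta}
\end{equation}
The function $f$ behaves as $8t_0^2/105^2$ for small $t_0$ and as $8/t_0^4$ for large $t_0$.
In between, $10^4f=0.80$, $1.55$, $1.79$ and $1.74$ at $t_0=1/2$, $1$, $3/2$ and $2$, respectively.

\subsection{Stability}

We next show that $\chi$ has a positive mass squared all the way from the saddle point to the origin.
We set $\delta=0$ and assume $t_0\le2$, which means that neither doublet exceeds $M_{\rm P}$.

Differentiating the potential gives
\begin{equation}
\partial_\Phi\partial_{\bar\Phi}V=e^K\big(|W''+2\bar\Phi W'+\bar\Phi^2W|^2-2|W|^2\big),
\end{equation}
which is $(G''-G)^2-2G^2$ on the real axis.
The sum of the $\phi$ and $\chi$ masses squared is twice this quantity.
Subtracting $V''/2=G''E+G'E'$, we find
\begin{equation}
m_\chi^2=4G^2+5GE+E^2-G'E' .
\label{mchi}
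\end{equation}
This is positive wherever $E'\le0$.

To treat $E'>0$, we first show that $\ln E$ is concave for $0<\Phi<\Phi_0$.
Comparison of coefficients gives $p_1\le6b_2$ and $b_4\le b_2$, so that $d^2p/d\Phi^2=2p_1+12b_4t\le(1+t)\,p$.
Then Eq.~\eqref{E} implies
\begin{equation}
(\ln E)''\le2+t-\frac2t-\frac{4(t_0+t)}{(t_0-t)^2}<0 ,
\end{equation}
because the last fraction is at least $4/t_0+4t/t_0^2\ge2+t$.
Now put $\nu=E'(\Phi)/E(\Phi)$.
Concavity gives $E'\ge\nu E$ at all smaller field values.
Differentiating the second integral in Eq.~\eqref{green} and using $E(0)=0$, we get $G''\ge\nu G'$, that is, $G'E'\le E(E+3G)$.
Hence, for either sign of $E'$,
\begin{equation}
m_\chi^2\ge4G^2+2GE>0\qquad(0<\Phi\le\Phi_0).
\end{equation}
At the saddle point $m_\chi^2=4G^2$, an instance of the sgoldstino mass relation \cite{Covi}.
In terms of the Hubble parameter $H=\sqrt{V_0/3}$, it reads
\begin{equation}
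\frac{m_\chi^2}{H^2}=\frac{108\,t_0B^2}{U},
\end{equation}
which equals $2.6$ for $t_0=1$.
The trajectory is straight, so $\chi$ does not source curvature perturbations at linear order.

The other MSSM scalars are also stable during inflation.
The remaining Higgs components belong to massive gauge multiplets.
Squarks and charged sleptons have supersymmetric masses $M$ from their Yukawa couplings, with SUSY breaking splittings of order $MH$ in the mass squared.
For the parameters in table 1, even the smallest $M$ is of order $10^{-6}$, far above $H$.
The sneutrinos receive the positive mass squared $V+G^2$.

Finally, we restore the terms omitted so far.
In the $(\phi,\chi)$ plane, the saddle point solves three equations: the two first derivatives of $V$ vanish, and so does the determinant of its Hessian.
Their Jacobian with respect to $(\phi,\chi,\lambda_3)$ has magnitude
\begin{equation}
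\beta_3\,m_\chi^4\,\Big|\frac{\partial^2V}{\partial\phi\,\partial\lambda_3}\Big|\neq0 .
\end{equation}
By the implicit function theorem, a sufficiently small smooth change of the potential only moves the saddle point and the critical value of $\lambda_3$.
If $\delta$ is measured from the new critical value, Eq.~\eqref{delta} changes by a correspondingly small relative amount.
No second tuning is needed.

This argument covers the $\mu$ term and the soft terms, whose relative size is $m_0/H\sim10^{-7}$ for $m_0\sim1$~TeV.
Here we assume that the SUSY breaking sector stays stabilized during inflation.
It also covers small phases and small corrections to $K$, such as the radiative ones, which we expect at the percent level but do not compute.
Supergravity is essential to the argument, since $m_\chi$ vanishes at the saddle point in global SUSY.

\section{Observational constraints}

We adopt the amplitude $A_{\rm s}=2.1\times10^{-9}$ \cite{Planck}.
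The spectral index is $n_{\rm s}=0.9682\pm0.0032$ from microwave background data alone and $0.9728\pm0.0029$ when DESI data are added \cite{Balkenhol}.

The slow-roll solution for the potential \eqref{cubic} is well known \cite{Bueno,Allahverdi}:
\begin{equation}
\phi-\phi_0=-\frac{2V_0\omega}{\beta_3}\cot x,\qquad x\equiv\omega\N .
\end{equation}
As in Ref.~\cite{Imai}, $\N$ is the number of e-foldings that remain according to this solution.
It differs from the number to the actual end of inflation by a few, which is covered by the range $\N=40-60$.
The slow-roll parameters are
\begin{equation}
\epsilon=\frac{\beta_1^2}{2V_0^2\sin^4x},\qquad \eta=-2\omega\cot x .
\end{equation}
Since $\epsilon\ll|\eta|$, the amplitude, the spectral index and its running are
\begin{equation}
A_{\rm s}=\frac{V_0^3\sin^4x}{12\pi^2\beta_1^2},\qquad
n_{\rm s}=1-\frac{4x\cot x}{\N},\qquad
n_{\rm run}=-\frac{4\omega^2}{\sin^2x}.
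\label{obs}
\end{equation}

These relations fix the couplings for each $t_0$.
The observed $n_{\rm s}$ determines $x$, and hence $\delta$ through Eq.~\eqref{delta}.
The tensor-to-scalar ratio and the normalization then follow from
\begin{equation}
\frac{r}{16}=\epsilon=\Big(\frac{2U\,t_0^{3/2}\,\omega^2}{C\,S\,\sin^2x}\Big)^2,\qquad
\frac{64c^2e^{t_0}U}{t_0}=24\pi^2A_{\rm s}\,\epsilon ,
\end{equation}
and $\lambda_k=k\,2^kc\,b_k/t_0^k$.
All entries of tables 1 and 2 are obtained by substitution in these formulas.
For all of them, the region $|\eta|<1$ lies within one percent of $\Phi_0$, which justifies the expansion \eqref{cubic}.

As a benchmark, take $t_0=1$, for which each doublet has the value $0.71M_{\rm P}$, together with $\N=50$ and $n_{\rm s}=0.970$.
Then $x=1.287$ and
\begin{gather}
(b_2,b_3,b_4)=(2715,\,-2434,\,679),\nonumber\\
B=40,\quad C=331,\quad S=41689,\quad U=66361,\quad Q_3=41 .
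\end{gather}
We obtain
\begin{equation}
(\lambda_2,\lambda_3,\lambda_4)=(3.1,\,-8.4,\,6.2)\times10^{-8},\qquad
\delta=1.0\times10^{-7},
\label{bench}
\end{equation}
with $H=6.8\times10^9$~GeV and $r=7.7\times10^{-10}$.
The three couplings are of the same order as the single coupling $\lambda_2\simeq8\times10^{-8}$ at the least tuned point of Ref.~\cite{Imai}.
The running is $n_{\rm run}=-2.9\times10^{-3}$.
This is within two standard deviations of the value $0.0080\pm0.0064$ found in a recent fit with free neutrino parameters \cite{Cheslog}.

\section{Inflationary parameter tuning}

We now compare the two branches, and then ask how much further the tuning can be relaxed.

\subsection{Soft-induced inflection point}

Eliminating one power of $\beta_1$ from $A_{\rm s}$ by means of Eq.~\eqref{omega}, we have, for any cubic inflection point,
\begin{equation}
\beta_1=\frac{V_0\beta_3\,\N^2}{24\pi^2A_{\rm s}}\Big(\frac{\sin^2x}{x}\Big)^2 .
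\label{general}
\end{equation}
In the model of Refs.~\cite{Imai,Chatterjee}, the soft mass is tuned as $3m_0^2=4\mu^2(1+\delta_{\rm soft})$, where $\delta_{\rm soft}$ is their $8\alpha^2$.
The expansion coefficients are $V_0=m_0^2\phi_0^2/6$, $\beta_1=\delta_{\rm soft}m_0^2\phi_0$ and $\beta_3=8m_0^2/\phi_0$.
Therefore
\begin{equation}
\delta_{\rm soft}=\frac{\N^2m_0^2}{18\pi^2A_{\rm s}}\Big(\frac{\sin^2x}{x}\Big)^2 .
\label{soft}
\end{equation}
We measure the combined tuning by the product $T$ of the flatness tuning and the electroweak tuning $m_Z^2/m_0^2$.
In terms of the parameter $X=\alpha M_{\rm P}/m_0$ of Ref.~\cite{Imai}, it is $T=8X^2m_Z^2/M_{\rm P}^2$.
The mass $m_0$ cancels, and the maximum over $x$ gives
\begin{equation}
T_{\rm soft}\le5.1\times10^{-24}\Big(\frac{\N}{50}\Big)^2,
\label{Tsoft}
\end{equation}
or $X\le2.1\times10^4$ at $\N=50$.
This is the minimal fine tuning of Imai and Izawa.

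The maximum lies at $\tan x=2x$, so that by Eq.~\eqref{obs} their numerical prediction has the closed form
\begin{equation}
n_{\rm s}=1-\frac{2}{\N}.
\end{equation}
The maximum is broad, however.
At $\N=50$, moving from $n_{\rm s}=0.960$ to $0.970$ lowers $T_{\rm soft}$ by only $2.4\%$.

Equation~\eqref{general} also shows why the bound is so severe.
At fixed $A_{\rm s}$, the flatness tuning scales as the square of the mass that sets the height of the potential.
The cancellation of $m_0$ occurs because this mass is identified with the soft mass.

\subsection{Supersymmetric inflection point}

On the branch of section 2, that identification is absent, and $\delta$ is independent of $m_0$ as long as $m_0\ll H$.
For the benchmark \eqref{bench}, the same measure gives
\begin{equation}
T=\delta\,\frac{m_Z^2}{m_0^2}=8.5\times10^{-10}\Big(\frac{1\,{\rm TeV}}{m_0}\Big)^2 .
\end{equation}
This corresponds to $X=2.7\times10^{11}$ at $m_0=1$~TeV.
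Relative to the best value in Eq.~\eqref{Tsoft},
\begin{equation}
\frac{T}{T_{\rm soft}^{\rm max}}=\Big(\frac{1.3\times10^{10}\,{\rm GeV}}{m_0}\Big)^2 .
\label{gain}
\end{equation}
The gain is $1.7\times10^{14}$ at 1~TeV.
Table 2 shows that it stays near $10^{14}$ over the ranges of $\N$ and $n_{\rm s}$ of interest.
It does not require field values near $M_{\rm P}$ to be large: at $\Phi_0=0.1$ it is still about $10^{11}$.
Since $T\propto1/m_0^2$, light superpartners do reduce the total tuning on this branch.

Neither $T$ nor $X$ counts the smallness of $\mu$ and of the $\lambda_k$, which is preserved by radiative corrections.
The new branch needs a suppression of order $10^{-7}$ common to the whole series \eqref{W}, whereas the soft-induced branch needs it for $\lambda_2$.
Note also that $\delta$ grows monotonically with $n_{\rm s}$ at fixed $t_0$.
The spectral index is thus an input here and is not selected by minimal tuning.

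\subsection{Arbitrary number of operators}

With more operators one can enlarge $\delta$ by making $E''$ small, as Eq.~\eqref{omega} shows, but this is itself a tuning.
To count all tunings together, we use the volume of the inflationary region in coupling space.
Similar counting has been applied to random potentials \cite{Agarwal,Masoumi}, where the scaling $1/\N^2$ is known.
Our aim is a coefficient that is valid for every choice of Higgs operators and of their typical sizes.

Let finitely many $a_k$ with $k\ge2$, at least three, be independent Gaussian variables with zero means and arbitrary variances $\sigma_k^2$.
We count the points with real $\Phi>0$ at which
\begin{equation}
E'=0,\qquad V>0,\qquad 0<\omega<\omega_*\equiv\frac{\pi}{2\N}.
\label{conditions}
\end{equation}
By Eq.~\eqref{obs}, the last condition says that the spectrum is red $\N$ e-foldings before the end.
The amplitude adds no condition on the shape, since it only fixes the overall scale of $W$.
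The expected number $\F$ of such points is an upper bound on the probability that one exists.
We compute it to leading order in $\omega_*$, for fixed variances and any fixed range of $\ln\Phi$.

The Kac--Rice formula \cite{Azais} states that the expected density of zeros of $E'$ obeying given conditions is the average of $\delta_{\rm D}(E')|E''|$ over the configurations that obey them.
Here $\delta_{\rm D}$ is the Dirac function.
By Eq.~\eqref{omega}, the conditions \eqref{conditions} confine $E$ to an interval of length $2\omega_*^2V^2/(G'^2|E''|)$ next to zero.
The factor $|E''|$ therefore cancels, which shows that nothing is gained by making it small:
\begin{equation}
\frac{d\F}{d\Phi}=\frac{\omega_*^2}{\pi\sqrt{D_2}}\,
\Big\langle\frac{V^2}{G'^2}\,\Theta(V)\Big\rangle_{E=E'=0}.
\label{KR}
\end{equation}
The average is conditional, $\Theta$ is the step function, and $D_2$ is the determinant of the covariance matrix of $(E,E')$.
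For $V>0$ we have $V^2/G'^2\le G'^2$.
The conditional variance of $G'$ is $D_3/D_2$, where $D_3$ is the corresponding determinant for $(G',E,E')$.
Thus
\begin{equation}
\frac{d\F}{d\Phi}\le\frac{\omega_*^2}{\pi}\,\frac{D_3}{D_2^{3/2}} .
\label{KR2}
\end{equation}

Both determinants can be evaluated from Eq.~\eqref{linear}.
For three operators $i<j<l$, column operations reduce $(z,Q,R)$ to $(z,\,z^2-t,\,z^3-5t)$.
The determinant formed by the three rows is then $\Delta_{ijl}C_{ijl}$, with
\begin{align}
\Delta_{ijl}&=(z_j-z_i)(z_l-z_i)(z_l-z_j),\nonumber\\
C_{ijl}&=z_iz_jz_l+t\,(z_i+z_j+z_l-5).
\end{align}
Define $s_k=\sigma_ke^{t/2}\Phi^{2k}$ and a symmetric matrix with zero diagonal by $Y_{ij}=s_is_j|z_j-z_i|\,d_{ij}$.
The Cauchy--Binet formula and Eq.~\eqref{dij} give
\begin{equation}
D_2=\Phi^{-10}\sum_{i<j}Y_{ij}^2,\qquad
D_3=\Phi^{-12}\sum_{i<j<l}Y_{ij}Y_{jl}Y_{il}\,w_{ijl},
\end{equation}
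where the weights
\begin{equation}
w_{ijl}=\frac{\Delta_{ijl}\,C_{ijl}^2}{d_{ij}\,d_{jl}\,d_{il}}
\end{equation}
do not depend on the variances.
Since $Y$ is real and symmetric, ${\rm tr}\,Y^3\le({\rm tr}\,Y^2)^{3/2}$, or
\begin{equation}
\sum_{i<j<l}Y_{ij}Y_{jl}Y_{il}\le\frac{\sqrt2}{3}\Big(\sum_{i<j}Y_{ij}^2\Big)^{3/2}.
\end{equation}
All terms are non-negative, so the variances drop out of Eq.~\eqref{KR2}:
\begin{equation}
\frac{d\F}{d\ln\Phi}\le\frac{\sqrt2}{3\pi}\,\omega_*^2\,t^2\max_{i<j<l}w_{ijl}.
\label{density}
\end{equation}

It remains to bound the weights.
The ratio $C_{ijl}/(z_iz_jz_l)$ decreases in each index, so it is largest for $(2,3,4)$.
There it is below $9/8$, because $9z_2z_3z_4-8C_{234}=192-6t^2+t^3\ge160$.
Together with Eq.~\eqref{dbound}, this gives
\begin{equation}
w_{ijl}\le\frac{3\,\Delta_{ijl}}{q_i^2q_j^2q_l^2},\qquad
q_k\equiv\frac{Q_k}{z_k}=z_k-1-\frac{t}{z_k}\ge2+t .
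\end{equation}
The differences of the $q_k$ are at least those of the $z_k$, so that $\Delta_{ijl}\le(q_j-q_i)\,q_l^2$.
Using also $(q_j-q_i)/q_j^2\le1/(4q_i)$, we arrive at
\begin{equation}
w_{ijl}\le\frac{3}{4\,(2+t)^3}.
\end{equation}
We insert this in Eq.~\eqref{density} and use $\int_0^\infty t\,(2+t)^{-3}dt=1/4$.
Whatever the range of $\Phi$, the result is
\begin{equation}
\F\le\frac{\sqrt2}{32\pi}\,\omega_*^2=\frac{\sqrt2\,\pi}{128\,\N^2}\simeq\frac{0.035}{\N^2},
\label{bound}
\end{equation}
which is $1.4\times10^{-5}$ for $\N=50$.
Neither the number of operators nor any hierarchy among their variances can raise the probability above this value.

Let us see how close three operators come to these limits.
Their variances can always be chosen to make the three $Y_{ij}$ equal at a given $\Phi$.
The conditions $E=E'=0$ then fix the ratio $V/G'^2$, and Eq.~\eqref{KR} becomes
\begin{equation}
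\frac{d\F}{d\ln\Phi}=\frac{\omega_*^2\,t^2}{3\sqrt3\,\pi}\,w_{ijl}\Big(\frac{V}{G'^2}\Big)^2 .
\label{three}
\end{equation}
For $t\to0$ the last factor tends to one, and
\begin{equation}
w_{ijl}\to\frac{\Delta_{ijl}}{(2i-1)^2(2j-1)^2(2l-1)^2}
<\frac{2(j-i)}{(2i-1)^2(2j-1)^2}\le\frac{4}{441}.
\end{equation}
The value $4/441$ is approached for $(i,j)=(2,4)$ and large $l$.
At small field values the bound \eqref{density} is therefore sharp up to a factor of $\sqrt6$, and the simplest choice $(2,3,4)$ is within a factor of 16 of it.

The integrated bound \eqref{bound} is not sharp.
For $(2,3,4)$ at $t=1$ we have $w_{234}=7.8\times10^{-4}$ and $V/G'^2=U/C^2=0.61$.
Equation~\eqref{three} then gives $1.7\times10^{-8}$ per unit $\ln\Phi$ at $\N=50$.
Further operators can thus improve on our example by about three orders of magnitude at most.

\section{Conclusion}

We have determined how much tuning supersymmetric Higgs inflation needs when the superpotential is not truncated at its lowest non-renormalizable term.
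Three operators are necessary and sufficient for an inflection point that does not rely on soft terms.
The solution \eqref{b} is exact in minimal supergravity, and its trajectory is stable for sub-Planckian doublets.
It accommodates the observed amplitude and spectral index with a flatness tuning of $10^{-7}$.

For superpartners at 1~TeV, the combined tuning with the electroweak scale is $9\times10^{-10}$, in place of the previous minimum $5\times10^{-24}$.
That minimum, the associated prediction $n_{\rm s}=1-2/\N$, and the absence of any benefit from weak scale SUSY are thus properties of the soft-induced branch alone.
Some tuning remains unavoidable: for independent Gaussian couplings, no superpotential of the form \eqref{W} gives a suitable inflection point with probability above $0.035/\N^2$ at leading order.

We have assumed a canonical K\"ahler potential and a stabilized SUSY breaking sector, and have not counted the tuning of initial conditions on either branch.
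We have also not studied reheating.
The energy scale $V_0^{1/4}\sim10^{14}$~GeV is high, so the gravitino abundance will constrain the gravitino mass or require later dilution.
The model predicts a running of about $-0.003$ for $\N\simeq50$ and a negligible tensor amplitude, and a detection of either positive running or tensor modes would exclude it.

\begin{table}[htb]
\begin{center}
{\small\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c||c|c|c||c||c|c|c|}\hline
$t_0$&$10^8\lambda_2$&$10^8\lambda_3$&$10^8\lambda_4$&$\delta$&$H$ [GeV]&$r$&$m_\chi^2/H^2$\\ \hline
$1/4$&$6.5$&$-64$&$186$&$2.0\times10^{-8}$&$1.4\times10^{9}$&$3.2\times10^{-11}$&$0.63$\\ \hline
$1/2$&$5.1$&$-26$&$38$&$5.3\times10^{-8}$&$3.3\times10^{9}$&$1.8\times10^{-10}$&$1.3$\\ \hline
$1$&$3.1$&$-8.4$&$6.2$&$1.0\times10^{-7}$&$6.8\times10^{9}$&$7.7\times10^{-10}$&$2.6$\\ \hline
$3/2$&$2.0$&$-3.7$&$1.9$&$1.2\times10^{-7}$&$9.2\times10^{9}$&$1.4\times10^{-9}$&$3.9$\\ \hline
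$2$&$1.3$&$-1.9$&$0.72$&$1.2\times10^{-7}$&$1.1\times10^{10}$&$2.0\times10^{-9}$&$5.2$\\ \hline
\end{tabular}}
\end{center}
\caption{Parameters of the supersymmetric inflection point for $\N=50$, $n_{\rm s}=0.970$ and $A_{\rm s}=2.1\times10^{-9}$. The couplings are rounded; their exact critical ratios follow from Eq.~\eqref{b}.}
\end{table}

\begin{table}[htb]
\begin{center}
{\small\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c||c|c|c||c|c|}\hline
$\N$&$n_{\rm s}$&$x$&$10^3n_{\rm run}$&$\delta$&$\delta_{\rm soft}^{\rm max}$&$T/T_{\rm soft}^{\rm max}$\\ \hline
$40$&$0.970$&$1.353$&$-4.8$&$1.8\times10^{-7}$&$3.9\times10^{-22}$&$4.5\times10^{14}$\\ \hline
$50$&$0.965$&$1.229$&$-2.7$&$9.3\times10^{-8}$&$6.1\times10^{-22}$&$1.5\times10^{14}$\\ \hline
$50$&$0.970$&$1.287$&$-2.9$&$1.0\times10^{-7}$&$6.1\times10^{-22}$&$1.7\times10^{14}$\\ \hline
$50$&$0.975$&$1.342$&$-3.0$&$1.1\times10^{-7}$&$6.1\times10^{-22}$&$1.8\times10^{14}$\\ \hline
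$60$&$0.970$&$1.217$&$-1.9$&$6.4\times10^{-8}$&$8.8\times10^{-22}$&$7.2\times10^{13}$\\ \hline
\end{tabular}}
\end{center}
\caption{Tuning of the supersymmetric inflection point at $t_0=1$, compared with the least tuned soft-induced one at the same $\N$. The last two columns are for $m_0=1$~TeV and scale as $m_0^2$ and $1/m_0^2$, respectively.}
\end{table}

\clearpage

\end{document}
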